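\documentclass{amsart}

\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{charprob}{Characterization Problem}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Tcon}{T_{\mathrm{con}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[On Property $\mathcal O_A$ and Gamma conjecture I]{On Property $\mathcal O_A$ and Gamma Conjecture I\\ for Toric Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct toric Fano manifolds on which the largest eigenvalue of quantum multiplication by the first Chern class solves a prescribed maximum cut problem. It follows that Property $\cO_A$ and Property $\cO$ are $\mathsf{coNP}$-hard to decide, and that Gamma conjecture I cannot be tested in polynomial time unless $\mathsf{NP}=\mathsf{RP}$. This answers in the negative, in the sense of complexity theory, a characterization problem of Galkin, Hu, Iritani, Ke, Li and Su.
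\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold of index $r$. Quantum multiplication by $c_1(X)$, with every quantum variable set to $1$, is a linear operator
$$\hat c_1: H^{\rm ev}(X,\bC)\longrightarrow H^{\rm ev}(X,\bC),$$
whose spectral radius we denote by $\rho$. Following Galkin, Golyshev and Iritani \cite{GGI}, one says that $X$ has \emph{Property $\cO$} if $\rho$ is a simple eigenvalue of $\hat c_1$ and every eigenvalue $u$ of modulus $\rho$ satisfies $u^r=\rho^r$. Here and below, multiplicities are algebraic. Under this property, the most rapidly decaying flat section of the quantum connection determines a line in $H^{\rm ev}(X,\bC)$. Conjecture $\cO$ predicts that Property $\cO$ always holds, and Gamma conjecture I predicts that the line is spanned by the Gamma class of $X$.

Both conjectures hold for Grassmannians \cite{GGI} and del Pezzo surfaces \cite{HKLY}, but Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} found toric counterexamples to each. They introduced the A-model conifold value, the exponential growth rate of the coefficients of the regularized quantum period. \emph{Property $\cO_A$} says that this number is a simple eigenvalue of $\hat c_1$ and that all other eigenvalues have smaller real part. They proved that a toric Fano manifold with Property $\cO_A$ satisfies Gamma conjecture I, and raised the following problem \cite[Section 1.4]{GHIKLS}.

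\begin{charprob}
Find a geometric or combinatorial characterization of the toric Fano manifolds that have Property $\cO_A$.
\end{charprob}

\noindent Individual families of projective bundles are analyzed in \cite{GHIKLS, HKLS}. Among the $8635$ toric Fano manifolds of dimension less than $7$, the computations of \cite{GHIKLS} show that fewer than $9\%$ violate Property $\cO_A$.

We show that, under the usual hypotheses of complexity theory, no efficiently verifiable characterization exists. A toric Fano manifold is given to an algorithm as the list of primitive ray generators of its fan.

\begin{thm}\label{mainthm}
\begin{enumerate}
\item It is $\mathsf{coNP}$-hard to decide whether a toric Fano manifold has Property $\cO_A$. The same is true of Property $\cO$.
\item Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm decides, for every toric Fano manifold with Property $\cO$, whether it satisfies Gamma conjecture I.
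\end{enumerate}
\end{thm}

\noindent Thus no condition that can be read off the fan in polynomial time is equivalent to Property $\cO_A$, unless $\mathsf P=\mathsf{NP}$. Nor is the existence of any auxiliary structure that has polynomial size and can be checked in polynomial time, unless $\mathsf{NP}=\mathsf{coNP}$.

The underlying geometric statement is \textbf{Theorem \ref{mainthm2}}, which describes all eigenvalues of maximal modulus for certain towers of projective bundles. By mirror symmetry, the eigenvalues are the critical values of a Laurent polynomial \cite{Auroux, OsTy}. As in \cite{GHIKLS, HKLS}, we turn the spectral radius into a constrained optimization problem and study it when the dimension is large. We tune one projective bundle so that the objective function has two peaks of almost equal height. Copies of this bundle then serve as binary variables, and further projective bundles couple them in pairs. The objective function is a real form of the effective twisted superpotential of \cite{Witten, HoVa}; on positive vectors it is the entropy function familiar from duality in geometric programming \cite{DPZ}. The last step, which encodes a hard problem in pairwise interactions, is standard for Ising models; see \cite{Barahona}.

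\section{Property $\cO_A$ for towers of projective bundles}

In this section we attach a toric Fano manifold $X$ to every graph with integer edge weights, and compare the eigenvalues of $\hat c_1$ with the cuts of the graph.

\subsection{Mirror symmetry for $X$}

We write $\bP(V)$ for the bundle of lines in $V$. Let $s\geq 1$, and let $n,B,C$ be positive even integers. Let $Y$ be the fibre product over $\bP^{n-1}$ of $s$ copies of
$$\bP\big(\cO^{\oplus B}\oplus\cO(-3)^{\oplus C}\big).$$
Denote by $h$ the hyperplane class of $\bP^{n-1}$ and by $\xi_1,\dots,\xi_s$ the relative hyperplane classes. For each element $e$ of a finite set $E$, take a positive even integer $K_e$ and an integral linear combination $L_e$ of $h,\xi_1,\dots,\xi_s$. Let $X$ be the fibre product over $Y$ of the bundles
$$\bP\big(\cO^{\oplus K_e}\oplus\cO(-L_e)^{\oplus K_e}\big),\qquad e\in E,$$
with relative hyperplane classes $\eta_e$. Then $X$ is a smooth projective toric variety, and $h,\xi_v,\eta_e$ form a basis of $H^2(X,\bZ)$. The classes $D_1,\dots,D_R$ of its toric prime divisors are as follows.
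\begin{equation}\label{divisors}
\begin{array}{c|ccccc}
\text{class} & h & \xi_v & \xi_v-3h & \eta_e & \eta_e-L_e\\ \hline
\text{number of copies} & n & B & C & K_e & K_e
\end{array}
\end{equation}
We regard these classes as linear forms on $H_2(X,\bC)$, and use $(h,\xi,\eta)$ as the coordinates of a point $p\in H_2(X,\bC)$. The ray generators $b_i$ are the images of the standard basis vectors in the exact sequence
\begin{equation}\label{exact}
0\longrightarrow H_2(X,\bZ)\xrightarrow{\ (D_i)\ }\bZ^R\longrightarrow \bZ^{\dim X}\longrightarrow 0 .
\end{equation}
Concretely, single out one copy of each of $h,\xi_v,\eta_e$ in \eqref{divisors}. The rays of the remaining divisors form a basis of $\bZ^{\dim X}$, and the ray singled out for a coordinate $x$ is $-\sum_i(\partial D_i/\partial x)\,b_i$, summed over the remaining divisors.

The parameters will be chosen so that $X$ is Fano. Its superpotential is $f(\mathbf z)=\sum_i\mathbf z^{b_i}$. This function has exactly one critical point with positive coordinates, the conifold point \cite{Gal}, and we denote its value there by $\Tcon$. We need the following known results.

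\begin{prop}\label{known}
Let $X$ be a toric Fano manifold.
\begin{enumerate}[label=(\roman*)]
\item The quantum cohomology of $X$ at $\mathbf q=\mathbf 1$ is isomorphic to the Jacobi ring of $f$, by an isomorphism sending $c_1(X)$ to the class of $f$.
\item The A-model conifold value of $X$ equals $\Tcon$.
\item If $X$ has Property $\cO$, then it satisfies Gamma conjecture I if and only if $\rho=\Tcon$.
\end{enumerate}
\end{prop}

\noindent For (i), see \cite{Baty, Giv, Auroux} and \cite[Corollary G]{OsTy}. For (ii) and (iii), see \cite[Section 1.4]{GHIKLS}. The ``if'' part of (iii) goes back to \cite[Theorem 6.3]{GaIr}, and the ``only if'' part follows from (ii) and \cite[Proposition 3.7.6]{GGI}.

By \eqref{exact}, the monomials $x_i=\mathbf z^{b_i}$ identify the domain of $f$ with the subtorus of $(\bC^\times)^R$ on which $\prod_i x_i^{D_i(k)}=1$ for all $k\in H_2(X,\bZ)$. The critical point equation $\sum_i x_ib_i=0$ says that $x_i=D_i(p)$ for a unique $p\in H_2(X,\bC)$. Hence the critical scheme of $f$ is
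\begin{equation}\label{crit}
Z=\Big\{p\ \Big|\ D_i(p)\neq0\text{ for all }i,\quad \prod_i D_i(p)^{D_i(k)}=1\text{ for all }k\in H_2(X,\bZ)\Big\},
\end{equation}
and $f$ restricts to $u(p):=\sum_iD_i(p)$ on $Z$. The multiplicity of an eigenvalue of $\hat c_1$ is the sum of the lengths of $Z$ at the points where $u$ takes that value.

Call $p$ \emph{balanced} if no $D_i(p)$ vanishes and
\begin{equation}\label{balanced}
\sum_iD_i(k)\log|D_i(p)|=0\qquad\text{for all }k\in H_2(X,\bR).
\end{equation}
If $p\in Z$ and $|\zeta|=1$, then $\zeta p$ is balanced. Conversely, a real balanced point lies in $Z$, because the numbers of copies in \eqref{divisors} are even. Put
$$\psi(z):=\Re(z)\,(1-\log|z|),\qquad \Psi(p):=\sum_i\psi(D_i(p)).$$
Taking $k=\Re p$ in \eqref{balanced} gives
\begin{equation}\label{entropy}
\Re u(p)=\Psi(p)\qquad\text{for every balanced }p.
\end{equation}
So $\rho$ is at most the optimal value of the next problem, and equals it if the optimum is attained at a real point.

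\begin{prob}\label{NLP}
Maximize $\Psi(p)$ over all balanced $p\in H_2(X,\bC)$.
\end{prob}

\subsection{Choice of the bundles}

We first look at the contribution of a single projective bundle to Problem \ref{NLP}. For $0<\beta<1$, $\gamma:=1-\beta$ and $a\geq0$, consider
$$\lambda(z):=\beta\log|z|+\gamma\log|z-a|,\qquad \varphi(z):=\beta\psi(z)+\gamma\psi(z-a).$$
The function $\lambda$ has a unique zero $z_0$ in $(a,\infty)$. If $a>2$, it also has a unique zero $z_1$ in $(0,\beta a)$, since it increases there from $-\infty$ to $\log a+\beta\log\beta+\gamma\log\gamma\geq\log(a/2)$. The derivative $\lambda'$ along the real axis is positive at these zeros.

\begin{lemma}\label{peaks}
The point $z_0$, and $z_1$ when $a>2$, are critical points of the function $\varphi$ of two real variables, with negative definite Hessian. Moreover, the following hold on the curve $\{\lambda=0\}$.
\begin{enumerate}[label=(\roman*)]
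\item If $\beta=\frac12$ and $a<2$, then $\varphi(z)<\varphi(z_0)$ for $z\neq z_0$.
\item If $a>2$, then $\varphi(z)<\max\{\varphi(z_0),\varphi(z_1)\}$ for $z\neq z_0,z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a real point $x\neq0$, the gradient of $\psi$ is $(-\log|x|,0)$ and its Hessian is $-x^{-1}\mathrm{Id}$. Thus $\varphi$ has gradient $0$ and Hessian $-\lambda'(z_j)\mathrm{Id}$ at $z_j$.

For $a=0$ the curve is the unit circle, on which $\varphi=\Re z$. Assume $a>0$. On the curve we can write $|z|=r_1:=e^{\gamma t}$ and $|z-a|=r_2:=e^{-\beta t}$, where $t=\log|z/(z-a)|$ determines $z$ up to complex conjugation. Then
\begin{equation}\label{oncurve}
\Re z=\frac{a^2+r_1^2-r_2^2}{2a},\qquad \varphi=\Re z-\gamma a-\beta\gamma at,
\end{equation}
and therefore
$$a\,\frac{d\varphi}{dt}=\gamma r_1^2+\beta r_2^2-\beta\gamma a^2=(\gamma r_1-\beta r_2)^2+\beta\gamma\big((r_1+r_2)^2-a^2\big).$$
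The values of $t$ that occur are those with $|r_1-r_2|\leq a\leq r_1+r_2$. Hence $\varphi$ is strictly increasing on every interval of such values.

Since $r_1-r_2$ is increasing in $t$, the inequality $|r_1-r_2|\leq a$ defines a compact interval, whose right endpoint corresponds to $z_0$. Since $r_1+r_2$ is strictly convex, the inequality $a\leq r_1+r_2$ removes an open subinterval. In case (i) this subinterval is empty. In case (ii) it contains $t=0$, and its endpoints correspond to the two zeros of $\lambda$ in $(0,a)$, the left one to $z_1$. Both assertions follow.
\end{proof}

The bundles indexed by $E$ correspond to $\beta=\frac12$. For real $a$, set
$$G(a):=\max\{\psi(z)+\psi(z-a)\mid |z(z-a)|=1\}.$$
The substitution $z\mapsto z-a$ shows that $G$ is even. For $a\geq0$, the values of $\psi(z)+\psi(z-a)$ at $z_0$ and, when $a>2$, at $z_1$ are
$$g_0(a)=\sqrt{a^2+4}-a\operatorname{arsinh}\frac a2,\qquad g_1(a)=a\operatorname{arcosh}\frac a2-\sqrt{a^2-4}.$$
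We have $g_0'=-\operatorname{arsinh}(a/2)$ and $g_1'=\operatorname{arcosh}(a/2)$, so $g_0$ decreases and $g_1$ increases. Direct evaluation gives
\begin{equation}\label{numbers}
\begin{gathered}
g_0(0)=2,\qquad g_0(0.7)>1.87,\qquad g_0(2.9)<0.2,\\
g_1(2.9)>0.5,\qquad g_1(4)<1.81,\qquad g_1(5.8)>4.
\end{gathered}
\end{equation}
Let $A:=\{a\in\bR\mid |a|\leq1.4\text{ or }2.9\leq|a|\leq8\}$. By Lemma \ref{peaks} and \eqref{numbers}, for $a\in A$ the maximum $G(a)$ is attained at a single point $y(a)$, which is real and depends continuously on $a$. If $|a|\leq1.4$, then $G(a)=g_0(|a|)$ and $y(a)=\frac12(a+\sqrt{a^2+4})>\max\{0,a\}$. If $|a|\geq2.9$, then $G(a)=g_1(|a|)$.

The bundles that make up $Y$ correspond to $a=3$. \emph{From now on, $\lambda,\varphi,z_0,z_1$ refer to $a=3$ and $\beta\in[\frac1{10},\frac12]$.} By the implicit function theorem, $z_0$, $z_1$ and
$$\delta(\beta):=\varphi(z_1)-\varphi(z_0)$$
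are smooth functions of $\beta$.

\begin{lemma}\label{tuning}
We have $3.3<z_0<4$ and $0<z_1<0.4$. Moreover, $\delta(\frac1{10})<0<\delta(\frac12)$.
\end{lemma}

\begin{proof}
Since $\beta\leq\gamma$, the equation $z_0-3=z_0^{-\beta/\gamma}$ gives $z_0^{-1}\leq z_0-3<1$. Since $z_1<\frac32$, the equation $z_1=(3-z_1)^{-\gamma/\beta}$ gives $z_1(3-z_1)\leq1$. These inequalities imply the stated bounds.

Next, $2\delta(\frac12)=g_1(3)-g_0(3)>0$ by \eqref{numbers}. For $\beta=\frac1{10}$ we have $z_0-3>4^{-1/9}>0.85$, so \eqref{oncurve} yields
\[
\delta(\tfrac1{10})=z_1-z_0+2.7\log\frac{3-z_1}{z_0-3}<0.4-3.85+2.7\log\frac3{0.85}<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{uniform}
There are absolute constants $c,\varepsilon_0>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $|\lambda(z)|\leq\varepsilon_0$, then $\varphi(z)\leq\varphi(z_j)-c|z-z_j|^2$ for some $j\in\{0,1\}$.
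\item If $a\in A$ and $\big|\log|z(z-a)|\big|\leq\varepsilon_0$, then $\psi(z)+\psi(z-a)\leq G(a)-c|z-y(a)|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the statement on Hessians in Lemma \ref{peaks}, the inequality in (i) holds on open discs about $z_0$ and $z_1$, with radius and constant independent of $\beta$. The set of pairs $(\beta,z)$ with $|\lambda(z)|\leq1$ and $z$ outside these discs is compact. On this set, the continuous function $\max_j\varphi(z_j)-\varphi(z)$ is positive wherever $\lambda(z)=0$. It therefore has a positive lower bound wherever $|\lambda(z)|\leq\varepsilon_0$, if $\varepsilon_0$ is small. As $|z-z_j|$ is bounded there, (i) follows after decreasing $c$. The same argument with the compact parameter set $A$ proves (ii).
\end{proof}

Now suppose that an integer weight $w_e$ is given for every pair $e=\{v<v'\}$ in $\{0,1,\dots,s\}$. The associated \emph{cut function} is
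$$Q(\sigma):=\sum_{e=\{v<v'\}}w_e\,|\sigma_v-\sigma_{v'}|,\qquad \sigma=(\sigma_1,\dots,\sigma_s)\in\{0,1\}^s,\quad\sigma_0:=0 .$$
Put
$$W:=s+\sum_e|w_e|,\qquad N:=N_0W,\qquad m:=20N^6,\qquad n:=m^4,$$
where $N_0$ is a sufficiently large absolute integer. Below, $c$ denotes a positive constant that may change from line to line. Neither $c$ nor the constants implied by $O(\cdot)$ depend on $s$, on the weights or on $N_0$.

The function $\delta$ is Lipschitz, and changes sign by Lemma \ref{tuning}. We can thus choose an even integer $B\in[\frac m{10},\frac m2]$ such that
\begin{equation}\label{tie}
m\,\delta(\beta)=O(1)\qquad\text{for }\beta:=B/m .
\end{equation}
Set $C:=m-B$ and $E:=\{e\mid w_e\neq0\}$. With the convention $\xi_0:=4h$, define for $e=\{v<v'\}\in E$
$$L_e:=\begin{cases}\xi_{v'}-\xi_v&\text{if }w_e<0,\\ 2(\xi_{v'}-\xi_v)&\text{if }w_e>0.\end{cases}$$
For $\sigma\in\{0,1\}^s$, let $p_\sigma$ be the real point with coordinates
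$$h=1,\qquad \xi_v=z_{\sigma_v}\ \ (1\leq v\leq s),\qquad \eta_e=y(L_e)\ \ (e\in E).$$
By Lemma \ref{tuning}, the number $|\xi_{v'}-\xi_v|$ is at most $0.7$ if $\sigma_v=\sigma_{v'}$, and lies in $[2.9,4]$ otherwise. In particular $L_e(p_\sigma)\in A$, so $p_\sigma$ is well defined. For fixed $e$, this number depends only on whether $\sigma_v=\sigma_{v'}$. Hence
$$G(L_e(p_\sigma))=G(L_e(p_0))+J_e\,|\sigma_v-\sigma_{v'}|$$
for a constant $J_e=O(1)$. By \eqref{numbers}, $J_e<-0.06$ if $w_e<0$, and $J_e>2$ if $w_e>0$. We choose an even integer $K_e$, depending only on $w_e$ and on whether $0\in e$, such that $|K_e-Nw_e/J_e|\leq2$. Then
\begin{equation}\label{sizes}
K_e\geq cN,\qquad K_eJ_e=Nw_e+O(1),\qquad \kappa:=\sum_eK_e=O(N^2).
\end{equation}
This completes the definition of $X$.

\begin{lemma}\label{fano}
The manifold $X$ is Fano, and its ray generators can be computed in time polynomial in $W$.
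\end{lemma}

\begin{proof}
The classes $h$ and $\xi_v$ are globally generated. Write $L_e=L_e^+-L_e^-$, where $L_e^+$ and $L_e^-$ are the positive multiples of $\xi_{v'}$ and $\xi_v$ in the definition of $L_e$. Then $\eta_e+L_e^-$ is globally generated, since $\cO(L_e^-)\oplus\cO(L_e^+)$ is. So $h$, $\xi_v$ and $\eta_e+L_e^-$ form a basis of $H^2(X,\bR)$ consisting of nef classes. By \eqref{divisors},
$$c_1(X)=(n-3Cs)h+m\sum_{v=1}^s\xi_v-\sum_eK_e(L_e^++L_e^-)+2\sum_eK_e(\eta_e+L_e^-).$$
Since $m>2\kappa$ and $n>3ms+8\kappa$, all coefficients of $c_1(X)$ in this basis are positive. Hence $c_1(X)$ is ample.

To find $B$ and the $K_e$, it suffices to evaluate $z_0,z_1,\delta$ and $J_e$ at $O(m)$ rational values of $\beta$, with an error bounded by a fixed negative power of $N$. Bisection does this in polynomial time. There are $n+ms+2\kappa=O(N^{24})$ rays, and they are given by the formula following \eqref{exact}.
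\end{proof}

\subsection{Distribution of critical values of $f$}

For the manifold just constructed,
\begin{equation}\label{Psi}
\Psi=n\,\psi(h)+m\sum_{v=1}^s\big(\beta\psi(\xi_v)+\gamma\psi(\xi_v-3h)\big)+\sum_eK_e\big(\psi(\eta_e)+\psi(\eta_e-L_e)\big).
\end{equation}
By \eqref{tie} and \eqref{sizes}, its values at the points $p_\sigma$ reproduce the cut function:
\begin{equation}\label{cut}
\Psi(p_\sigma)=\Psi(p_0)+N\,Q(\sigma)+O(W).
\end{equation}
We first find a critical point of $f$ near each $p_\sigma$. Let $U_\sigma\subset H_2(X,\bC)$ be the closed polydisc of radius $\varepsilon$ about $p_\sigma$ in the coordinates $(h,\xi,\eta)$, where $\varepsilon\in(0,1)$ is a small absolute constant, fixed before $N_0$. These polydiscs are pairwise disjoint.

\begin{prop}\label{mainprop1}
The function $\Psi$ attains its maximum on $U_\sigma$ at a unique point $q_\sigma$. This point is real, it is a reduced point of $Z$, and
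$$u(q_\sigma)=\Psi(q_\sigma)\geq\Psi(p_\sigma).$$
Moreover, $q_0$ is the conifold point.
\end{prop}

\begin{proof}
Consider the three kinds of summands in \eqref{Psi}:
$$\psi(h),\qquad \beta\psi(\xi)+\gamma\psi(\xi-3h),\qquad \psi(\eta)+\psi(\eta-L).$$
They are smooth near $h=1$, near $(h,\xi)=(1,z_j)$, and near $(L,\eta)=(a,y(a))$ with $a\in A$, respectively. At these points, Lemma \ref{peaks} shows that their partial gradients in $h$, $\xi$ and $\eta$, respectively, vanish, and that the corresponding partial Hessians are negative definite. By compactness, for small $\varepsilon$ no $D_i$ vanishes on $U_\sigma$, and the full Hessians of the summands are bounded above there by
$$-c|\dot h|^2,\qquad -c|\dot\xi|^2+O(|\dot h|^2),\qquad -c|\dot\eta|^2+O(|\dot L|^2).$$
Dots denote components of a tangent vector $\dot p$. Put
$$\|\dot p\|^2:=n|\dot h|^2+m\sum_v|\dot\xi_v|^2+\sum_eK_e|\dot\eta_e|^2 .$$
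We have $|\dot L_e|^2=O(|\dot h|^2+\sum_v|\dot\xi_v|^2)$, while $\kappa/m$ and $ms/n$ are $O(1/N)$. Summing, we find that the Hessian of $\Psi$ is at most $-c\|\dot p\|^2$ throughout $U_\sigma$. Thus $\Psi$ is strictly concave on $U_\sigma$, and has a unique maximum point $q_\sigma$. This point is real, because complex conjugation preserves $\Psi$ and $U_\sigma$.

The vanishing of the partial gradients shows that the differential of $\Psi$ at $p_\sigma$ is
$$O\big(ms|\dot h|+\kappa\max_v|\dot\xi_v|\big)=O(\|\dot p\|).$$
Taylor's formula now gives
$$\Psi(p)\leq\Psi(p_\sigma)+O(\|p-p_\sigma\|)-c\|p-p_\sigma\|^2\qquad\text{for }p\in U_\sigma .$$
On the boundary of $U_\sigma$ we have $\|p-p_\sigma\|^2\geq c\varepsilon^2N$, so $\Psi(p)<\Psi(p_\sigma)$ there. Hence $q_\sigma$ is an interior point.

At a real point $p$, the derivative of $\Psi$ in a real direction $k$ is $-\sum_iD_i(k)\log|D_i(p)|$. So $q_\sigma$ is balanced. Being real, it lies in $Z$, and $u(q_\sigma)=\Psi(q_\sigma)$ by \eqref{entropy}. The Jacobian of the equations \eqref{crit} at $q_\sigma$ is the bilinear form $\sum_iD_i(k)D_i(k')/D_i(q_\sigma)$. This is minus the Hessian of $\Psi$ in real directions, and so is nondegenerate. Therefore $Z$ is reduced at $q_\sigma$.

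Finally, every $D_i(p_0)$ is positive, since $z_0>3$ and $|L_e(p_0)|\leq1.4$. As no $D_i$ vanishes on $U_0$, every $D_i(q_0)$ is positive too. Thus $q_0$ is the conifold point.
\end{proof}

The next proposition rules out all competitors outside these polydiscs, including the non-real ones.

\begin{prop}\label{mainprop2}
Let $p$ be balanced, and suppose that $\Psi(p)\geq\Psi(p_\tau)$ for all $\tau\in\{0,1\}^s$. Then $p\in U_\sigma$ for some $\sigma$ that maximizes $Q$.
\end{prop}

\begin{proof}
We begin by bounding $\mu:=\max_i\big|\log|D_i(p)|\big|$. Applying \eqref{balanced} to the coordinate vectors gives
\begin{equation}\label{three}
\begin{gathered}
\log|h|=O(\mu/N),\qquad \beta\log|\xi_v|+\gamma\log|\xi_v-3h|=O(\mu/N),\\
\log|\eta_e|+\log|\eta_e-L_e|=0 .
\end{gathered}
\end{equation}
Suppose that $\theta\in[\frac1{10},\frac12]$ and $t\geq0$, and that nonzero numbers $z,z'$ satisfy
$$\big|\theta\log|z|+(1-\theta)\log|z'|\big|\leq t,\qquad |z-z'|\leq e^t .$$
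Then one of $|z|,|z'|$ is at most $e^t$, so both are at most $2e^t$. It follows that $\log|z|$ and $\log|z'|$ lie in $[-10(2t+1),\,t+1]$. We apply this observation with $t=O(1+\mu/N)$, first to $(\xi_v,\xi_v-3h)$ and then to $(\eta_e,\eta_e-L_e)$. The result is $\mu=O(1+\mu/N)$, and hence $\mu=O(1)$. In particular, all $D_i(p)$ lie in a fixed compact annulus, near which $\psi$ and $\log|\cdot|$ are bounded and Lipschitz.

We now locate $h$, the $\xi_v$ and the $\eta_e$ in turn. By \eqref{three} and Lemma \ref{uniform}(ii) with $a=0$, we have $\psi(h)\leq1-c|h-1|^2$. Thus
$$n-O(ms)\leq\Psi(p_0)\leq\Psi(p)\leq n-cn|h-1|^2+O(ms).$$
Since $n\geq(ms)^3$, this gives $|h-1|=O(1/(ms))$. Consequently $\lambda(\xi_v)=O(1/N)$, and the middle term of \eqref{Psi} equals $m\sum_v\varphi(\xi_v)+O(1)$.

By Lemma \ref{uniform}(i), there is $\sigma\in\{0,1\}^s$ with $\varphi(\xi_v)\leq\varphi(z_{\sigma_v})-c|\xi_v-z_{\sigma_v}|^2$ for all $v$. The last term of \eqref{Psi} is $O(\kappa)=O(N^2)$, both at $p$ and at $p_\sigma$. Therefore
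$$\Psi(p_\sigma)\leq\Psi(p)\leq\Psi(p_\sigma)+O(N^2)-cm\sum_v|\xi_v-z_{\sigma_v}|^2,$$
and $|\xi_v-z_{\sigma_v}|=O(N^{-2})$.

Put $a_e:=L_e(p_\sigma)\in A$. We have shown that $L_e(p)=a_e+O(N^{-2})$. Replacing $L_e(p)$ by $a_e$ thus changes the last term of \eqref{Psi} by $O(1)$, and \eqref{three} gives $\log|\eta_e(\eta_e-a_e)|=O(N^{-2})$. Lemma \ref{uniform}(ii) now yields
$$\Psi(p)\leq\Psi(p_\sigma)+O(1)-cN\sum_e|\eta_e-y(a_e)|^2 .$$
Let $\tau$ maximize $Q$. From $\Psi(p)\geq\Psi(p_\tau)$ and \eqref{cut}, we obtain
$$\big(Q(\tau)-Q(\sigma)\big)+c\sum_e|\eta_e-y(a_e)|^2=O(W/N)=O(1/N_0).$$
Both terms on the left are nonnegative, and the first is an integer. For large $N_0$ we conclude that $Q(\sigma)=Q(\tau)$ and $p\in U_\sigma$.
\end{proof}

\begin{thm}\label{mainthm2}
Let $X$ be the toric Fano manifold attached above to the weights $w_e$, and let $r$ be its index. Then $\rho$ is an eigenvalue of $\hat c_1$. Every $p\in Z$ with $|u(p)|=\rho$ has the form $\zeta q_\sigma$, where $\zeta^r=1$, $u(q_\sigma)=\rho$ and $\sigma$ maximizes $Q$. Moreover, the following hold.
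\begin{enumerate}
\item If $0$ is the only maximizer of $Q$, then $X$ satisfies Property $\cO$, Property $\cO_A$ and Gamma conjecture I.
\item If $Q$ has a unique maximizer and it is not $0$, then $X$ satisfies Property $\cO$, but neither Property $\cO_A$ nor Gamma conjecture I.
\item If some permutation of $\{1,\dots,s\}$ preserves the weights and fixes no maximizer of $Q$, then $X$ satisfies neither Property $\cO$ nor Property $\cO_A$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $p\in Z$ with $u(p)=\zeta\rho$ and $|\zeta|=1$. The point $p':=\zeta^{-1}p$ is balanced. By \eqref{entropy} and Proposition \ref{mainprop1},
$$\Psi(p')=\rho\geq u(q_\tau)\geq\Psi(p_\tau)\qquad\text{for all }\tau .$$
Proposition \ref{mainprop2} places $p'$ in $U_\sigma$ for a maximizer $\sigma$ of $Q$. Then $\rho=\Psi(p')\leq\Psi(q_\sigma)=u(q_\sigma)\leq\rho$, which forces $p'=q_\sigma$. Both $q_\sigma$ and $\zeta q_\sigma$ satisfy \eqref{crit}, so $\zeta^{c_1(X)\cdot k}=1$ for all $k\in H_2(X,\bZ)$. Equivalently, $\zeta^r=1$. This proves the first two assertions.

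Suppose that $\sigma$ is the only maximizer of $Q$. Then the reduced point $q_\sigma$ is the only point of $Z$ with value $\rho$, so Property $\cO$ holds. Furthermore, $\Tcon=u(q_0)$ equals $\rho$ if $\sigma=0$, and is smaller than $\rho$ otherwise. Statements (1) and (2) now follow from Proposition \ref{known}.

A permutation as in (3) induces an automorphism of $H_2(X,\bZ)$ that permutes the coordinates $\xi_v$ and the forms $D_i$. (If it reverses the order of a pair $e$, then $L_e$ changes sign, and the roles of $\eta_e$ and $\eta_e-L_e$ are exchanged.) This automorphism preserves $Z$ and $u$. It moves each $q_\sigma$ of value $\rho$, because it moves $\sigma$. Hence $\rho$, which is the eigenvalue of largest real part, is not simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Start with a Boolean formula, written with negations and conjunctions. We first convert it into a system of equations
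\begin{equation}\label{cover}
\sum_{v\in S_j}\sigma_v=1\qquad(j=1,\dots,l)
\end{equation}
in variables $\sigma_v\in\{0,1\}$. Each input and each gate receives a variable $x$ and a second variable $\bar x$, subject to $x+\bar x=1$. A gate $z=\neg x$ contributes the equation $z+x=1$. A gate $z=x\wedge y$ contributes three further variables $t_{00},t_{01},t_{10}$ and the equations
$$t_{00}+t_{01}+t_{10}+z=1,\qquad t_{10}+z+\bar x=1,\qquad t_{01}+z+\bar y=1 .$$
A last equation sets the output equal to $1$. Every variable occurs in some equation, and the solutions correspond bijectively to the satisfying assignments of the formula.

For a system \eqref{cover} in which every variable occurs, add one more variable $\sigma_*$ and put
$$Q:=\sigma_*-2\sum_{j=1}^l\Big(\sum_{v\in S_j}\sigma_v-\sigma_*\Big)^2 .$$
The identities $\sigma_v^2=\sigma_v=|\sigma_v-\sigma_0|$ and $2\sigma_v\sigma_{v'}=\sigma_v+\sigma_{v'}-|\sigma_v-\sigma_{v'}|$ express $Q$ as a cut function with integer weights, for which $W$ is polynomial in the size of the system. By Lemma \ref{fano}, the associated manifold $X$ can be computed in polynomial time.

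If $\sigma_*=0$, then $Q\leq0$, with equality only at the origin. If $\sigma_*=1$, then $Q=1$ at the solutions of \eqref{cover}, and $Q\leq-1$ elsewhere. So the maximizers of $Q$ correspond to the solutions when solutions exist, and otherwise $0$ is the only maximizer.

To prove (1), enlarge the system by two new variables and the equation $\sigma'+\sigma''=1$ before forming $Q$. Exchanging $\sigma'$ and $\sigma''$ preserves the weights and fixes no solution. By Theorem \ref{mainthm2}(1) and (3), the manifold $X$ has both Property $\cO_A$ and Property $\cO$ if the formula is unsatisfiable, and has neither if it is satisfiable. Since unsatisfiability is $\mathsf{coNP}$-complete \cite{Cook}, this proves (1).

To prove (2), use the original system, and assume that the formula has at most one satisfying assignment. By Theorem \ref{mainthm2}(1) and (2), the manifold $X$ has Property $\cO$, and it satisfies Gamma conjecture I exactly when the formula is unsatisfiable. An algorithm as in (2) would therefore decide satisfiability in polynomial time for all formulas with at most one satisfying assignment. By the theorem of Valiant and Vazirani \cite{VV}, this implies $\mathsf{NP}=\mathsf{RP}$.
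\end{proof}

\begin{remark}
The moment polytope of $X$ is combinatorially a product of $1+s+|E|$ simplices. The primitive relations, the Mori cone and a presentation of the cohomology ring can all be written down directly from \eqref{divisors}. Theorem \ref{mainthm} therefore remains true when these data are supplied with the input.
\end{remark}

\begin{remark}
The Picard numbers of our manifolds are unbounded, so Theorem \ref{mainthm} says nothing about a fixed Picard number. It also does not exclude a characterization of Property $\cO_A$ that is itself hard to verify.
\end{remark}

\end{document}
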